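# The complexity of inference in the hierarchical Pitman–Yor process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every fixed rational choice of hyperparameters, whether posterior inference in the two-level hierarchical Pitman–Yor process is possible in polynomial time. Let $\sigma$ and $\theta$ be the discount and concentration of the groups. Assuming $\mathrm{NP}\ne\mathrm{RP}$, it is possible exactly when $\sigma=0$, or $\sigma\le 1/2$ and $\theta\le0$. In the second case our algorithm works on trees of any depth. For all other parameters, the marginal likelihood of $N$ observations is NP-hard to approximate within $\exp(N^{1-\eta})$ for every $\eta>0$. Both directions come from replacing the latent tables by the jumps of an unnormalized subordinated random measure, following Catalano and Del Sole.

## 1. The problem and the results

### The model

Fix rationals $\sigma,\sigma_0\in[0,1)$, $\theta>-\sigma$ and $\theta_0>-\sigma_0$. On a finite tree $\mathcal T$ with root $o$, the hierarchical Pitman–Yor process [18, 5] is
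$$P_o\sim \mathrm{PY}(\sigma_0,\theta_0,H),\qquad P_v\mid P_u\sim\mathrm{PY}(\sigma,\theta,P_u)\quad(u\text{ the parent of }v),$$
with $H$ non-atomic. Observations at $v$ are drawn independently from $P_v$.

The data contain $k$ distinct values, called species. Species $j$ is seen $n_{vj}$ times at $v$, and every leaf has an observation. There are $N$ observations, and the input size is $N+|\mathcal T|$. In the **two-level model**, all leaves are children of the root and all observations are at leaves. We call these leaves *groups*.

Write $(x)_n$ for the rising factorial, $|m|=\sum_jm_j$ and $p^m=\prod_{j=1}^kp_j^{m_j}$. Let $s_\sigma(n,t)$ be the sum of $\prod_B(1-\sigma)_{|B|-1}$ over all partitions of $n$ points into $t$ blocks $B$. Define
$$\Pi(m)=\frac{\prod_{r=1}^{k-1}(\theta+r\sigma)}{(\theta+1)_{|m|-1}}\prod_j(1-\sigma)_{m_j-1},\qquad 
w(m,t)=\frac{\prod_{r=1}^{|t|-1}(\theta+r\sigma)}{(\theta+1)_{|m|-1}}\prod_js_\sigma(m_j,t_j).$$
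Let $\Pi_0$ be $\Pi$ with the root parameters. The Chinese restaurant franchise [18, 5] gives the probability of the observed pattern of ties:
$$Z=\sum_{(t_v)_{v\neq o}}\Pi_0(m_o)\prod_{v\ne o}w(m_v,t_v),\qquad m_v=n_v+\sum_{v'\text{ child of }v}t_{v'}.\tag{1}$$
This is the **marginal likelihood**. The **posterior of the table counts** $(t_v)$ is proportional to the summand. A **predictive probability** is the ratio of the values of $Z$ after and before adding one observation.

### Previous work

Inference is usually done by Gibbs sampling of the tables [18, 5]. Bacallado, Favaro, Power and Trippa [3] constructed a perfect sampler. They evaluated its running time by simulation and found sharp transitions as the parameters vary.

For the two-level hierarchical Dirichlet process with a gamma hyperprior, Catalano and Del Sole [6] gave an exact sampler whose coefficients are computed by polynomial-time convolutions. Franzolini and Gaffi [8] bounded the cost per iteration of Dirichlet process slice samplers. Hardness is known for latent Dirichlet allocation [17, 12], where an arbitrary topic matrix is part of the input. Here the input consists only of counts.

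These works leave open whether hierarchical Pitman–Yor inference can be done in polynomial time. To my knowledge, neither a polynomial-time guarantee nor a hardness result was known for any $\sigma>0$.

### New results

**Theorem 1.** Let $0<\sigma\le1/2$ and $\theta\le0$. On arbitrary trees, randomized algorithms running in time $\mathrm{poly}(N,|\mathcal T|,1/\varepsilon)$ can

* approximate $Z$, or any predictive probability, within a factor $1+\varepsilon$ with probability at least $3/4$;
* sample the posterior of the table counts within total variation $\varepsilon$.

**Theorem 2.** Suppose that $\sigma>1/2$, or that $\sigma>0$ and $\theta>0$. Fix $\eta\in(0,1)$. Already in the two-level model:

1. It is NP-hard to approximate $Z$ within a factor $\exp(N^{1-\eta})$.
2. It is NP-hard, under Turing reductions, to approximate predictive probabilities within a factor $1+N^{-\eta}$.
3. Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm samples the posterior of the table counts within total variation $1/2$. In particular, no perfect sampler has polynomial expected running time.

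The remaining two-level case, $\sigma=0$, follows from the convolution argument of [6, §5.2]. The summand of (1) is then a product of functions of the individual $t_{vj}$, functions of the individual $m_{oj}$, and a function of $|m_o|$. Nested convolutions compute $Z$ and sample the posterior. So the two-level classification is complete, and it does not depend on the root parameters:

| | $-\sigma<\theta\le0$ | $\theta>0$ |
|---|---|---|
| $\sigma=0$ | not defined | polynomial (essentially known) |
| $0<\sigma\le1/2$ | **polynomial** | **NP-hard** |
| $1/2<\sigma<1$ | **NP-hard** | **NP-hard** |

We also prove a lower bound that needs no complexity assumption.

**Theorem 3.** Take parameters as in Theorem 2 with $\theta\geq0$. There are two-level data sets with two species and $N\to\infty$ on which the Gibbs sampler that reseats one customer at a time has mixing time $e^{\Omega(N)}$.

### The idea

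Catalano and Del Sole [6] leave the parent random measure unnormalized. The hierarchy then becomes a subordination, different species evolve independently, and jumps replace tables.

We apply this with stable subordinators. The logarithms of the jumps of each species form a linear process on the tree, and normalization contributes only powers of total masses. Two things then decide whether the posterior is log-concave: the shape of the log-stable density, and the signs of those powers. When either condition fails, we use the failure to encode an NP-hard problem.

From now on $\sigma>0$ and $a=\theta/\sigma>-1$. Positive constants $C,c$ depend only on the hyperparameters unless indicated, and may change from line to line. Gamma variables have rate 1.

## 2. The likelihood without tables

Let $X$ be positive stable, with $\mathbb Ee^{-sX}=e^{-s^\sigma}$. We use the following classical facts [19, 14]. For $s<\sigma$, $\mathbb EX^s=\Gamma(1-s/\sigma)/\Gamma(1-s)$. The variable $X^{-\sigma}$ has density $\gamma(z)/\Gamma(1-\sigma)$, where
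$$\gamma(z)=\Gamma(1-\sigma)\sum_{r\ge0}\frac{(-z)^r}{r!\,\Gamma(1-\sigma-\sigma r)}.\tag{2}$$
This entire function is positive on $[0,\infty)$, and $-\log\gamma(z)\sim cz^{1/(1-\sigma)}$ as $z\to\infty$. Hence
$$\gamma(0)=1,\qquad|\gamma(z)-1|\le Cz,\qquad\gamma(z)\le Ce^{-z}\qquad(z\ge0).\tag{3}$$
The density of $\log X$ is $\varphi(\xi)=\sigma e^{-\sigma\xi}\gamma(e^{-\sigma\xi})/\Gamma(1-\sigma)$.

**Simon's theorem [16].** *The density $\varphi$ is log-concave if and only if $\sigma\le1/2$.*

For $\sigma\le1/2$, the function $\log\gamma(e^t)$ is therefore concave, with limit $0$ at $-\infty$. For $\sigma>1/2$, we have $\gamma'(0)=-\Gamma(1-\sigma)/\Gamma(1-2\sigma)>0$; this sign is also used in [16]. Thus
$$\gamma\le1\ \text{ if }\sigma\le\tfrac12,\qquad\max\gamma>1\ \text{ if }\sigma>\tfrac12.\tag{4}$$

For $n\ge1$, put
$$\gamma_n(z)=\mathbb E\gamma(zW_n^{-\sigma}),\qquad W_n\sim\mathrm{Gamma}(n-\sigma).$$
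For $n\ge2$ we have $\mathbb EW_n^{-\sigma}=\Gamma(n-2\sigma)/\Gamma(n-\sigma)$, so
$$|\gamma_n(z)-1|\le Czn^{-\sigma}\qquad(n\ge2).\tag{5}$$

Define $L_m(p)=\sum_tw(m,t)p^t$. This is the likelihood of a group with counts $m\neq0$ when its parent gives mass $p_j$ to species $j$. Let $p_0=1-\sum_{j\ge1}p_j$ and $\kappa=1/\mathbb EX^{-\theta}=\Gamma(1+\theta)/\Gamma(1+a)$.

**Lemma 4.**

(a) Let $\mu_j=p_j^{1/\sigma}X_j$ for $0\le j\le k$, with independent copies $X_j$ of $X$. Then $|\mu|$ has the law of $X$, and
$$L_m(p)=\kappa\,\mathbb E\big[|\mu|^{-\theta}(\mu/|\mu|)^m\big].$$

(b) Suppose that all $m_j\ge1$ and that $S=\{j:m_j=1\}$ is nonempty. Let $q_1,\dots,q_k>0$ sum to 1, and write $q(S)=\sum_{j\in S}q_j$. With $K=k+a$ and $G\sim\mathrm{Gamma}(K)$,
$$L_m(q)=\Pi(m)\,\frac{\prod_jq_j}{q(S)^{K}}\;Y_m(q),\qquad Y_m(q)=\mathbb E\prod_{j\notin S}\gamma_{m_j}\!\Big(\frac{Gq_j}{q(S)}\Big).\tag{6}$$

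Part (a) is the Pitman–Yor change of measure [15]. The gamma integral in the proof is the one used in [10, 6].

*Proof.* The law of $|\mu|$ follows from its Laplace transform. Put $\tau_z=z^{1/\sigma}X$ and $F_n(z)=\mathbb E[\tau_z^ne^{-\tau_z}]$. Write
$$|\mu|^{-\theta-|m|}=\frac1{\Gamma(\theta+|m|)}\int_0^\infty u^{\theta+|m|-1}e^{-u|\mu|}\,du$$
and substitute $x=u^\sigma$. The right side of (a) becomes
$$\frac{\kappa}{\sigma\Gamma(\theta+|m|)}\int_0^\infty x^{a-1}e^{-xp_0}\prod_{j\ge1}F_{m_j}(xp_j)\,dx.\tag{7}$$
We have $\sum_nF_n(z)s^n/n!=e^{-z(1-s)^\sigma}$ and $1-(1-s)^\sigma=\sum_{b\ge1}\sigma(1-\sigma)_{b-1}s^b/b!$. The exponential formula gives
$$F_n(z)=e^{-z}\sum_ts_\sigma(n,t)(\sigma z)^t.$$
Integrating (7) term by term now gives $L_m(p)$, which proves (a).

The density of $\tau_z$ at $y$ is $\sigma zy^{-1-\sigma}\gamma(zy^{-\sigma})/\Gamma(1-\sigma)$. Hence
$$F_n(z)=\sigma z(1-\sigma)_{n-1}\gamma_n(z)\qquad(n\ge1).$$
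In particular $\gamma_1(z)=e^{-z}$. Insert these into (7) with $p_0=0$, and rescale $x$ by $q(S)$. This gives (b). ∎

## 3. The algorithm: proof of Theorem 1

We use the standard algorithms for log-concave functions [7, 2, 11] in the following form.

**Log-concave integration and sampling.** *Let $U$ be convex and $R$-Lipschitz on a box in $[-R,R]^D$ with sides at least 1. Suppose $U$ can be evaluated to any precision in polynomial time. In time $\mathrm{poly}(D,\log R,1/\varepsilon)$, one can estimate $\int e^{-U}$ within a factor $1+\varepsilon$ with probability $3/4$. In the same time, one can sample the density proportional to $e^{-U}$ within total variation $\varepsilon$, with output rounded to polynomially many bits.*

The dependence on $\log R$ matters here, so we recall why it holds. Use the ellipsoid method [9] to normalize $\min U\in[0,1]$. All but a fraction $\varepsilon$ of the mass has $U\le A$, where $A=O(D\log(2DR)+\log(1/\varepsilon))$. So $e^{-U}$ can be replaced by $(1-U/r)_+^r$ with $r=\lceil A^2/\varepsilon\rceil$. This is the fibre volume of the convex body
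$$\{(x,y):y\in[0,1-U(x)/r]^r\}.$$
The volume and sampling algorithms of [7] apply to this body after ellipsoidal rounding.

### Step 1: an integral for $Z$

On probability vectors $(p_0,\dots,p_k)$, define the measure
$$\nu(dp)=c_k\,p_0^{\theta_0+k\sigma_0-1}\prod_{j\ge1}p_j^{-\sigma_0-1}\,dp,\qquad c_k=\frac{\Gamma(\theta_0+1)\prod_{r=1}^{k-1}(\theta_0+r\sigma_0)}{\Gamma(\theta_0+k\sigma_0)\,\Gamma(1-\sigma_0)^k}.$$
The Dirichlet integral gives $\int p^m\,d\nu=\Pi_0(m)$ when all $m_j\geq 1$.

Given the parent vector $p_u$, let $p_v$ be $\mu/|\mu|$ from Lemma 4(a), under the probability tilted by $\kappa|\mu|^{-\theta}$. Then $\mathbb E[p_v^m\mid p_u]=L_m(p_u)$. Integrating out leaves one at a time shows that (1) equals
$$Z=\int\mathbb E[\ell\mid p_o]\,\nu(dp_o),\qquad\ell=\prod_vp_v^{n_v}.\tag{8}$$

### Step 2: removing the normalizations

Introduce real coordinates $b_1,\dots,b_k$ and $\xi_{vj}$ for $v\ne o$ and $0\le j\le k$. With $u$ the parent of $v$, set
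$$y_{o0}=1,\qquad y_{oj}=e^{b_j},\qquad y_{vj}=y_{uj}^{1/\sigma}e^{\xi_{vj}},\qquad T_v=\sum_{j=0}^ky_{vj},\qquad p_v=y_v/T_v.$$
The Jacobian at the root is $\prod_{j=0}^kp_{oj}$, so $\nu$ becomes $c_ke^{-\sigma_0\sum b_j}T_o^{-\theta_0}db$. On the edge from $u$ to $v$ we have $|\mu|=T_v/T_u^{1/\sigma}$, so the tilt is $\kappa T_v^{-\theta}T_u^a$. Therefore $Z=\int f\,db\,d\xi$, where
$$f=c_k\kappa^{|\mathcal T|-1}e^{-\sigma_0\sum b_j}\prod_{v\ne o,\ j\ge0}\varphi(\xi_{vj})\prod_{v,\ j\ge1}y_{vj}^{n_{vj}}\prod_vT_v^{-\alpha_v}.\tag{9}$$
If $\mathrm{ch}(v)$ is the number of children of $v$, the exponents are
$$\alpha_v=|n_v|+\theta-a\,\mathrm{ch}(v)\quad(v\ne o),\qquad\alpha_o=|n_o|+\theta_0-a\,\mathrm{ch}(o).$$

Since $\theta\le0$, we have $a\le\theta\le0$. So $\alpha_v\ge0$ at internal non-root nodes. At leaves, $\alpha_v\ge1+\theta>0$. At the root, $\alpha_o\ge\theta_0>-1$.

Each $\log y_{vj}$ is linear in $(b,\xi)$, so each $\log T_v$ is convex. By Simon's theorem, $\log\varphi$ is concave. Hence
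$$f=\sum_{j=0}^kf_j,\qquad f_j=f\,y_{oj}/T_o,$$
and **every $f_j$ is log-concave**.

### Step 3: truncation

Let $s=N+|\mathcal T|$. Keeping only the term $t_{vj}=\min(1,m_{vj})$ of (1) gives $Z\ge e^{-Cs^3}$. Consider the box
$$Q=\{|b_j|\le B,\quad-\sigma^{-1}\log B'\le\xi_{vj}\le B'\}.$$
If some $|b_j|>B$, then $\min_{j\ge0}p_{oj}<e^{-B}$. We first bound the contribution of this event to (8).

The sum $\sum_tw(m,t)$ is the probability that a Chinese restaurant partition refines a given partition, so it is at most 1. Thus $\mathbb E[\ell\mid p_o]$ is a polynomial with nonnegative coefficients of sum at most 1. Each of its monomials contains every species. Hence
$$\mathbb E[\ell\mid p_o]\le\prod_{j\ge1}p_{oj}.$$
The measure $\prod_{j\ge1}p_j\,\nu(dp)$ is $\Pi_0(1,\dots,1)\le1$ times the $\mathrm{Dirichlet}(\theta_0+k\sigma_0,1-\sigma_0,\dots,1-\sigma_0)$ law. Under that law, $\mathbb Ep_j^{-c}\le Ck$ for a small fixed $c$. So the event contributes at most $Ck^2e^{-cB}$.

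The complementary event has $\nu$-measure at most $e^{kB}$, and $\ell\le1$. Given its ancestors, the vector $\xi_v$ has density $\kappa|\mu|^{-\theta}$ with respect to independent copies of $\log X$. This density has a finite moment of some fixed order greater than 1, because $|\mu|$ has the law of $X$ and $-\theta<\sigma$. By Hölder's inequality and (3), each $\xi_{vj}$ leaves its interval with probability at most $Ce^{-cB'}$. Thus
$$\int_{Q^c}f\le Ck^2e^{-cB}+Cs^2e^{kB-cB'}.$$
This is at most $\varepsilon Z$ for suitable $B,B'$ polynomial in $s$ and $\log(1/\varepsilon)$.

### Step 4: evaluation and integration

On $Q$, the argument $z=e^{-\sigma\xi}$ of $\gamma$ is at most $B'$. Since $\sigma\le1/2$, the $r$-th term of (2) is at most $Cz^r/\sqrt{r!}$ in absolute value, and $\gamma(z)\ge e^{-C(1+z^2)}$. So $\log\varphi$ can be evaluated in polynomial time.

The function $\log\varphi$ is concave, and it is polynomially bounded on the interval enlarged by 1. Its derivative on the interval is therefore polynomially bounded. The linear forms $\log y_{vj}$ have coefficients at most $\sigma^{-|\mathcal T|}$. Hence each $\log f_j$ is computable in polynomial time, and its Lipschitz constant on $Q$ is at most exponential in a polynomial.

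We can now estimate each $\int_Qf_j$, amplifying the success probability by taking medians. This approximates $Z$ and the predictive probabilities. It also lets us sample approximately from the mixture $f/Z$.

### Step 5: recovering the tables

Start with $(p_v)$ drawn from $f/Z$. Choose a leaf $v$ with parent $u$, and draw $t_v$ with probability $w(n_v,t_v)p_u^{t_v}/L_{n_v}(p_u)$. Delete $v$ and add $t_v$ to the counts at $u$.

By (8), the marginal law of $t_v$ is its posterior law. Given $t_v$, the remaining vectors have the law defined by (8) for the reduced data. Repeating the step therefore samples the posterior in (1).

The weight $w(m,t)p^t$ is a product of one-coordinate factors and a function of $|t|$. So each draw takes polynomial time by convolution. All terms are nonnegative, so floating-point numbers with polynomially many bits suffice. Starting from an approximate sample of $f/Z$ adds at most its total variation error. ∎

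## 4. From inference to maximization

For two-level data, define
$$\Lambda(q)=\prod_{v\neq o}L_{n_v}(q)=\sum_m\Lambda_mq^m,\qquad\Lambda^*=\max\Big\{\Lambda(q):q_j\ge0,\ \sum_{j=1}^kq_j=1\Big\}.$$
By continuity, upper bounds on $\Lambda^*$ need only be proved for positive $q$. At rational $q$, the value $\Lambda(q)$ can be computed exactly in polynomial time by convolution.

**Lemma 5.** We have $|\log Z-\log\Lambda^*|\le Ck\log(2N)$. Under the posterior,
$$\mathbb P(m_o=m)\le(2N)^{Ck}\,\Lambda(m/|m|)/\Lambda^*.$$

*Proof.* By (1), $Z=\sum_m\Lambda_m\Pi_0(m)$ and $\mathbb P(m_o=m)=\Lambda_m\Pi_0(m)/Z$. There are at most $N^k$ terms. Stirling's formula shows that $\Pi_0(m)$ is within a factor $(2N)^{Ck}$ of $(m/|m|)^m=\max_qq^m$. Hence
$$\Lambda^*\le\sum_m\Lambda_m(m/|m|)^m\le(2N)^{Ck}Z,\qquad\Lambda_m\Pi_0(m)\le(2N)^{Ck}\Lambda(m/|m|).$$
Both claims follow. ∎

**Proposition 6.** Under the hypotheses of Theorem 2, it is NP-hard, given two-level data and a rational $\tau$, to distinguish $\log\Lambda^*\ge\tau+1$ from $\log\Lambda^*\le\tau$.

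Sections 5 and 6 prove this proposition.

*Proof of Theorem 2.* Take an instance with $N_0$ observations and repeat every group $\rho$ times. This replaces $\Lambda$ by $\Lambda^\rho$ and gives $N=\rho N_0$. By Lemma 5,
$$\log Z=\rho\log\Lambda^*+O(N_0\log(2N)).$$
Take $\rho=(C'N_0)^{\lceil3/\eta\rceil}$, with $C'$ a large integer depending on $\eta$. The error term and $N^{1-\eta}$ are then both below $\rho/10$. This proves part 1.

The number $Z$ is a product of $N$ successive predictive probabilities, the first of which is 1. Factors of error $1+i^{-\eta}$ for $1\le i<N$ multiply to $\exp(O(N^{1-\eta}))$. So part 1, applied with $\eta/2$, gives part 2.

For part 3, Lemma 5 shows that $q=m_o/|m_o|$ satisfies $\log\Lambda(q)\ge\log\Lambda^*-1/2$, except with posterior probability at most $(2N)^{Ck}e^{-\rho/2}<1/10$. Run the sampler and evaluate $\Lambda(q)$. In a yes-instance, $\log\Lambda(q)\ge\tau+1/2$ with probability at least $2/5$. In a no-instance this never happens. So $\mathrm{NP}=\mathrm{RP}$.

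Finally, a perfect sampler with polynomial expected running time can be stopped after twice that bound. By Markov's inequality, this gives a sampler within total variation $1/2$. ∎

## 5. Proposition 6 for $\sigma>1/2$

By (4), $\gamma$ attains its maximum $\gamma_*>1$ at some $z_*>0$. Through (6), a group can therefore reward a prescribed ratio between two root weights. We use this to encode a maximum cut.

For some $\delta>0$, it is NP-hard to distinguish $\mathrm{MaxCut}\ge r$ from $\mathrm{MaxCut}\le r-\delta|E|$ in graphs of maximum degree 3 [1, 4]. Delete isolated vertices. Then replace each vertex by $R$ copies and each edge by a complete bipartite graph.

This multiplies both $|E|$ and $\mathrm{MaxCut}$ by $R^2$, because the size of a cut is multilinear in the fractions of copies placed on each side. So for any constant $R$, the gap problem is hard on graphs with $k$ vertices, degrees at most $3R$, and $|E|\ge Rk/2$. We may assume that $k$ exceeds any given constant.

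### Constants

Put $h(t)=\log\gamma(z_*e^t)$, $h_+=\max(h,0)$, $h_*=\log\gamma_*$ and $\zeta=\delta h_*/16$.

Choose $T>0$ such that $|h(t)|\le\zeta$ for $t\le-T$ and $h_+(t)\le\zeta$ for $t\ge T$. Choose $L\ge T\max(1,h_*/\zeta)$ such that $\lambda=z_*e^{-L}$ is rational. The constant $R$ is chosen last.

### The data

The species are the vertices. Let $n_1=\lceil(k/\lambda)^{1/\sigma}\rceil$ and $n_2=k^{10}$. For $l\notin J$, let $g(l,J)$ be the group with count 1 at $l$, count $n_1$ on $J$, and count $n_2$ elsewhere. For each vertex $l$, include

* $k$ copies of $g(l,J)$, where $J$ is the set of neighbours of $l$;
* one copy of $g(l,\{j\})$ for every $j\ne l$;
* $\max(0,\lceil a(2k-1)\rceil)$ groups consisting of a single observation of $l$.

The total number of observations is polynomial in $k$. A single observation of $l$ has likelihood $q_l$. Write $Y_{l,J}$ for the factor $Y$ of $g(l,J)$. By (6),
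$$\Lambda(q)=A_0\Big(\prod_jq_j\Big)^\beta\prod_{\text{groups }g(l,J)}Y_{l,J}(q),\qquad0\le\beta\le2k,\tag{10}$$
where $A_0$ and $\beta$ are explicit rationals. The bound on $\beta$ uses $a>-1$.

For fixed $l$, put $r_j=q_j/q_l$. Call the pair $(l,j)$ *bad* if $r_j>k^2$, and let $b_l$ be the number of such $j$.

**Lemma 7.** For all sufficiently large $k$, uniformly in positive $q$ and in $|J|\le3R$:

1. $Y_{l,J}\le2\gamma_*^{b_l}\prod_{j\in J}\max(1,\gamma(\lambda r_j))$.
2. If $(l,j)$ is bad, then $Y_{l,\{j\}}\le\gamma_*^{-2k}$.
3. If all $r_j\le e^L$, then $Y_{l,J}\ge\frac12\prod_{j\in J}\gamma(\lambda r_j)$.

*Proof.* As $k\to\infty$, $GW_{n_1}^{-\sigma}\to\lambda$ in probability. The function $t\mapsto\gamma(e^t)$ is bounded and uniformly continuous, since it has finite limits at both ends. As $|J|$ is bounded,
$$\mathbb E\prod_{j\in J}\gamma_{n_1}(Gr_j)=\prod_{j\in J}\gamma(\lambda r_j)+o(1),\tag{11}$$
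uniformly in the $r_j$.

For part 1, bound each bad factor outside $J$ by $\gamma_*$. By (5) and $n_2^\sigma\ge k^5$, the other factors outside $J$ have product at most $e^{CG/k^2}$. The product over $J$ is bounded, and $\mathbb E(e^{CG/k^2}-1)\to0$. Now apply (11).

For part 2, (3) gives
$$\mathbb E\gamma_{n_1}(Gr_j)\le C\,\mathbb E(1+r_jW_{n_1}^{-\sigma})^{-K}\le Cr_j^{-K}\,\mathbb EW_{n_1}^{\sigma K}\le Cr_j^{-K}(n_1+\sigma K)^{\sigma K}.$$
For $r_j>k^2$ this is at most $C(C_\lambda/k)^K$. The other factors contribute at most $\gamma_*^k$. The claim follows for large $k$.

For part 3, (5) shows that the product outside $J$ is at least $1-Ce^LG/k^4$. Apply (11), and note that $\lambda r_j\le z_*$ and that $\gamma$ is bounded away from zero on $[0,z_*]$. ∎

### Upper bound

Apply part 2 to the groups $g(l,\{j\})$ of the second kind for which $(l,j)$ is bad. Apply part 1 to all the other groups $g(l,J)$. For each $l$, the factor $\gamma_*^{b_l}$ occurs at most $2k-1$ times. These are cancelled by the $b_l$ factors $\gamma_*^{-2k}$.

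For an edge $e=\{j,l\}$, put $t_e=|\log q_j-\log q_l|$. Since $\prod_jq_j\le k^{-k}$, we get
$$\log\Lambda(q)\le A_1+k\sum_{e\in E}\big[h_+(t_e-L)+h_+(-t_e-L)\big]+Ck^2,\tag{12}$$
where $A_1=\log A_0-\beta k\log k$.

Let $\chi(x)=\operatorname{dist}(x,2\mathbb Z)$. The second term in the bracket is at most $\zeta$. The first is at most $\zeta$ unless $|t_e-L|<T$, in which case $\chi(t_e/L)\ge1-T/L$. In both cases the bracket is at most $h_*\chi(t_e/L)+2\zeta$.

Colour vertex $j$ by the parity of $\lfloor L^{-1}\log q_j+V\rfloor$, with a common uniform $V\in[0,1]$. Edge $e$ is cut with probability $\chi(t_e/L)$. Hence $\sum_e\chi(t_e/L)\le\mathrm{MaxCut}$.

### Lower bound

Take a maximum cut. Let $q_j$ be proportional to $e^L$ on one side and to 1 on the other, and apply part 3 of Lemma 7.

A cut edge contributes $k(h(0)+h(-2L))\ge k(h_*-\zeta)$ to $\log\Lambda$. An uncut edge contributes $2kh(-L)\ge-2k\zeta$. The groups of the second kind and the factors $1/2$ cost $O(k^2)$. Finally, $q_j\ge e^{-L}/k$ gives $\beta\sum_j\log q_j\ge-\beta k\log k-2Lk^2$.

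Together with (12), this proves
$$\big|\log\Lambda^*-A_1-kh_*\,\mathrm{MaxCut}\big|\le2\zeta k|E|+C(1+L)k^2,$$
with $C$ independent of $R$. Since $k\le2|E|/R$, a large constant $R$ makes the right side at most $\delta h_*k|E|/4$. The two cases of the gap problem then give values of $\log\Lambda^*$ separated by a computable interval of length $\delta h_*k|E|/2$. This exceeds 2 for large $k$. ∎

## 6. Proposition 6 for $0<\sigma\le1/2$ and $\theta>0$

We reduce from the clique problem. Take a graph with $d$ vertices, where $d$ is large, with edge set $E$ and clique number $\omega$. The Motzkin–Straus theorem [13] states that, over probability vectors $x$,
$$\max_x\sum_{\{u,v\}\in E}x_ux_v=\tfrac12(1-1/\omega).\tag{13}$$
We build an objective that encodes (13), and then realize it as a log-likelihood.

### The objective

Use two species $v,v'$ for each vertex $v$, so that $k=2d$. Put
$$x_v=q_v+q_{v'},\qquad s_v=q_v/x_v,\qquad\epsilon=d^{-5},\qquad\lambda=\frac{\theta+\sigma}{1-\sigma}.$$
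Let $\mathcal E$ consist of the edges together with $d-\deg v$ copies of each singleton $\{v\}$. Every vertex lies in exactly $d$ members of $\mathcal E$, and $|\mathcal E|\le d^2$. For a vector $z$ indexed by the vertices, define
$$\Psi(z)=-\sum_{e\in\mathcal E}\log(1-z(e))+\frac d{\lambda^2}\sum_v\log(1+\lambda z_v).$$
The terms in $z_v^2$ cancel in the Taylor expansion. Uniformly in probability vectors $x$,
$$\Psi(\epsilon x)=d\epsilon(1+1/\lambda)+\epsilon^2\sum_{\{u,v\}\in E}x_ux_v+O(d^2\epsilon^3).\tag{14}$$

To force $s_v$ to be close to $\epsilon$, set $A=d^2+d/\lambda$, $B=\lceil6A/\epsilon^3\rceil$, and
$$\Phi(q)=\Psi\big((q_v)_v\big)-B\sum_vD(s_v),\qquad D(s)=\epsilon\log\frac\epsilon s+(1-\epsilon)\log\frac{1-\epsilon}{1-s}.$$

**Lemma 8.** Let $\Phi_*=d\epsilon(1+1/\lambda)+\frac{\epsilon^2}2(1-1/\omega)$. Then $\Phi(q)\le\Phi_*+Cd^2\epsilon^3$ for all positive $q$. Some $q^*$ with all coordinates at least $\epsilon^2/d$ has $\Phi(q^*)\ge\Phi_*-Cd^2\epsilon^3$.

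*Proof.* Let $\Delta=\max_v\big|\log\frac{1-s_v}{1-\epsilon}\big|$. Then $|s_v-\epsilon|\le\Delta$, and
$$1-q(e)=\sum_{v\notin e}x_v+\sum_{v\in e}(1-s_v)x_v\ge e^{-\Delta}\big(1-\epsilon x(e)\big).$$
Hence $\Psi((q_v)_v)\le\Psi(\epsilon x)+A\Delta$.

With $\psi(r)=r-1-\log r\ge0$, we have
$$D(s)=\epsilon\,\psi\Big(\frac s\epsilon\Big)+(1-\epsilon)\,\psi\Big(\frac{1-s}{1-\epsilon}\Big).$$
Since $\psi(e^t)\ge\min(|t|,t^2)/3$, it follows that $\sum_vD(s_v)\ge\min(\Delta,\Delta^2)/6$. If $\Delta>\epsilon^3$, the penalty $B\sum_vD(s_v)$ is therefore at least $A\Delta$. In all cases $\Phi(q)\le\Psi(\epsilon x)+A\epsilon^3$. The upper bound follows from (13) and (14).

For the lower bound, take $s_v=\epsilon$ and $x_v=(1-\epsilon)x_v^*+\epsilon/d$, where $x^*$ attains (13). ∎

### Realizing the objective

Up to an explicit additive constant,
$$\Phi(q)=-\sum_S\alpha_S\log q(S)+\frac d{\lambda^2}\sum_v\log(1+\lambda q_v)+\sum_{j=1}^k\beta_j\log q_j.$$
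The sets $S$ are the complements, among all $k$ species, of the members of $\mathcal E$ (weight 1 each), and the pairs $\{v,v'\}$ (weight $B$ each). Also $\beta_v=B\epsilon$ and $\beta_{v'}=B(1-\epsilon)$.

Let $g_S$ be the group with count 1 on $S$ and count $n\ge2$ elsewhere. By (6), its likelihood is an explicit constant times $\big(\prod_jq_j\big)q(S)^{-K}Y_S(q)$. By (4) and (5),
$$1-\frac{CK}{n^\sigma q(S)}\le Y_S(q)\le1.\tag{15}$$
A group consisting of two observations of $v$ has likelihood $\frac{1-\sigma}{1+\theta}\,q_v(1+\lambda q_v)$.

The key point is that one copy of $g_{\{l\}}$ for every species $l$ contributes $\prod_jq_j^{-a}$, apart from constants and $Y$-factors. Because $a>0$, these groups can cancel unwanted powers of the $q_j$. We include

* $M\alpha_S/K$ copies of each $g_S$;
* $Md/\lambda^2$ groups of two observations of $v$, for each unprimed $v$;
* $M'$ copies of $g_{\{l\}}$, for each species $l$;
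* for each species $j$, the following number of groups with a single observation of $j$:
$$M\beta_j+M'a-\frac MK\sum_S\alpha_S-\frac{Md}{\lambda^2}\mathbf 1\{j\text{ unprimed}\}.$$

All the coefficients are polynomially bounded rationals with a polynomially bounded common denominator. So we can choose $M\ge d^{13}$, and then $M'$, both polynomial in $d$, such that all multiplicities are nonnegative integers. Collecting exponents gives
$$\log\Lambda(q)=A_2+M\Phi(q)+\sum_{\text{groups }g_S}\log Y_S(q),$$
where $A_2$ is computable to any polynomial precision.

By (15), the last sum is never positive. For a sufficiently large polynomial $n$, it is at least $-1$ at $q^*$. Lemma 8 now gives
$$\log\Lambda^*=A_2+Md\epsilon(1+1/\lambda)+M\epsilon^2\Big[\tfrac12(1-1/\omega)+O(d^{-3})\Big]+O(1).$$
Consecutive values of $\frac12(1-1/\omega)$ differ by at least $1/(2d^2)$, and $M\epsilon^2/d^2\ge d$. So for large $d$, the cases $\omega\ge r$ and $\omega\le r-1$ give values of $\log\Lambda^*$ separated by a computable interval of length greater than 2. This completes the proofs of Proposition 6 and Theorem 2. ∎

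## 7. Slow mixing: proof of Theorem 3

Take two groups with counts $(1,n)$ and $(n,1)$. By (6),
$$\Lambda(q)\propto(q_1q_2)^{-a}\,Y(q_2/q_1)\,Y(q_1/q_2),\qquad Y(r)=\mathbb E\gamma_n(Gr).$$
By (5), $Y(r)\to1$ as $n\to\infty$, uniformly for bounded $r$. We claim that $\Lambda(\frac12,\frac12)<\Lambda^*$ for large $n$.

If $a>0$, compare with $q=(\frac14,\frac34)$. If $a=0$, then $\sigma>1/2$ and $\gamma'(0)>0$. By (3) and dominated convergence, $\mathbb E\gamma(\lambda G)>1$ for some small $\lambda>0$. Take $q_2/q_1=\lambda n^\sigma$. The two $Y$-factors then tend to $\mathbb E\gamma(\lambda G)$ and 1. This proves the claim.

Fix such an $n$ and repeat both groups $\rho$ times, so that $N=2\rho(n+1)$. By Lemma 5, the event $\mathcal B=\{m_{o1}=m_{o2}\}$ has posterior probability $e^{-\Omega(N)}$. By symmetry, each of the events $m_{o1}>m_{o2}$ and $m_{o1}<m_{o2}$ has probability tending to $1/2$.

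Start the sampler from the posterior conditioned on $m_{o1}>m_{o2}$. At every step its law has density at most 3 with respect to the posterior. Reseating one customer changes $m_{o1}-m_{o2}$ by at most 1, so the chain must visit $\mathcal B$ to change sides. It does so within $t$ steps with probability at most $3te^{-\Omega(N)}$. Hence the mixing time is $e^{\Omega(N)}$, for both random and systematic scans. ∎

## 8. Scope

The results concern worst-case data and fixed hyperparameters. I have not optimized the polynomial in Theorem 1. Theorems 1 and 2 also classify the problem on arbitrary trees whenever $\sigma>0$. They do not cover the Dirichlet case $\sigma=0$ with three or more levels.
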